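\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\st}[2]{\par\medskip\noindent{\sc #1}.\ \ {\it #2}\par\medskip}
\newcommand{\pf}{\noindent{\sc Proof}.\ \ }
\newcommand{\qed}{\hspace*{\fill}$\Box$\par\medskip}
\newcommand{\Ric}{\operatorname{Ric}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\e}{\varepsilon}
\numberwithin{equation}{section}
\begin{document}

\begin{center}
{\bf\Large Conformally flat 3-metrics with constant scalar curvature and Ricci tensor of constant length}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract}\ \ We prove that a conformally flat Riemannian 3-metric is locally symmetric if its scalar curvature and the length of its Ricci tensor are constant. This settles the case of negative scalar curvature, left open by Cheng, Ishikawa and Shiohama for complete metrics, and it removes the hypothesis of completeness for every sign of the scalar curvature. The proof shows that all formal solutions converge on a ball of fixed radius, and then studies an evolution with constraints along the curves where two Ricci eigenvalues meet.

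\section*{Introduction}

This paper determines the conformally flat Riemannian 3-metrics whose scalar curvature $s$ and squared Ricci norm $|\Ric|^2$ are both constant. The obvious examples are the metrics of constant curvature and the products of a line with a surface of constant curvature. By Takagi \cite{ta}, there are no other homogeneous ones. Our hypothesis is weaker than homogeneity, since it fixes only two of the three symmetric functions of the Ricci eigenvalues.

Cheng, Ishikawa and Shiohama \cite{cis1} studied \emph{complete} metrics of this kind by means of Omori's maximum principle (see also \cite{cis2}). They showed that only the obvious examples occur if $s\geq0$, and that any further example with $s<0$ must satisfy
$$s^2/3<|\Ric|^2\leq s^2/2 .$$
To our knowledge, this range has remained open, and no classification is known without completeness.

The question is the intrinsic counterpart of Chern's problem on minimal hypersurfaces in $S^4$ with constant scalar curvature. That problem was solved for closed hypersurfaces by Peng--Terng \cite{pt} and Chang \cite{ch}. Its local form, conjectured by Bryant, was recently proved by Qian and Tao \cite{qt}. We use none of these results.

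\st{Main Theorem 1}{Let $g$ be a smooth conformally flat Riemannian metric on a connected 3-manifold, not necessarily complete. If $s$ and $|\Ric|^2$ are constant, then $\Ric$ is parallel. Hence $g$ has constant curvature, or is locally the product of a line and a surface of constant Gauss curvature $s/2$.}

In particular, the universal cover of a complete example is $S^3$, $R^3$, $H^3$, $S^2\times R$ or $H^2\times R$.

Our argument has parallels with the work of Burstall, Hertrich-Jeromin and Suyama \cite{bhs} on another overdetermined class of conformally flat 3-metrics, the Guichard nets. They split their equations into a determined system, solved by convergent power series, and constraints. They restrict the constraints to an initial locus, and obtain further conditions by asking that the evolution preserve them. These conditions become tractable through their polynomial dependence on a parameter. Our proof has loosely analogous steps, with different equations.

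Let $E$ be the trace-free Ricci tensor. If $E\neq0$, we rescale $g$ so that $|E|^2=6$ and write $s=6\kappa$. For $g=u^4|dx|^2$ the hypotheses read
\begin{equation}
\Delta u=-\tfrac34\kappa u^5,\qquad
\big|(D^2u-3u^{-1}du\otimes du)_0\big|^2=\tfrac32u^{10},\tag{1}
\end{equation}
where the subscript $0$ denotes the trace-free part. The first equation is the determined one and the second is the constraint. The constraint controls the free Taylor coefficients of $u$ so strongly that completeness becomes unnecessary (see Theorem 2 in \S2):

\st{Main Theorem 2}{For each $\kappa$ there is a ball in $R^3$ on which every formal power series solution of (1) with $u(0)=1$ and $du(0)=0$ converges, with bounds that do not depend on the solution.}

Consequently $f=\operatorname{tr}E^3$ attains its extreme values on the space of all local solutions. In \S1 we show that the maximum, and in the open range also the minimum, is attained at a point with a double Ricci eigenvalue. In \S3 we compute the constraints at such points. In \S4 we derive an evolution system along the curve formed by these points, and compare it with the constraints.

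The use of $f$ and of the Laplacian of $|\nabla E|^2$ goes back to \cite{pt}, and the extrema of $f$ are also the tool of \cite{cis1}. The idea that a constant length determines the lengths of higher derivatives appears, for a linear equation, in Bryant \cite{br}.

\section{Identities for the trace-free Ricci tensor}

We fix $\kappa\in R$. A smooth conformally flat 3-metric is called \emph{admissible} if $s=6\kappa$ and $|E|^2=6$. For such a metric we put
$$T_{ijk}=E_{ij;k},\qquad U_{ijkl}=E_{ij;kl},\qquad V_{ijklm}=E_{ij;klm}.$$
The Schouten tensor $E+(\kappa/2)g$ is a Codazzi tensor. Hence $T$, $U$ and $V$ are symmetric and trace-free in their first three indices.

We compute at a point, in an orthonormal frame with $E_{ij}=\lambda_i\delta_{ij}$. The Ricci identity for a 1-form is
\begin{equation}\label{ricci}
\omega_{i;kl}-\omega_{i;lk}=\sum_m\omega_mR_{mikl},\qquad
R_{mikl}=(\kappa+\lambda_k+\lambda_l)(\delta_{mk}\delta_{il}-\delta_{ml}\delta_{ik}).
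\end{equation}
With $M=E^2+\kappa E$, it gives the tensor identity
\begin{equation}\label{comm}
U_{ijkl}-U_{ijlk}=M_{jk}\delta_{il}+M_{ik}\delta_{jl}-M_{jl}\delta_{ik}-M_{il}\delta_{jk}.
\end{equation}
We note that $M_{ij;k}=(\kappa+\lambda_i+\lambda_j)T_{ijk}$. Differentiating $|E|^2=6$ three times, and summing over $i,j$, we obtain
\begin{equation}\label{con}
\begin{gathered}
E_{ij}T_{ijk}=0,\qquad E_{ij}U_{ijkl}=-T_{ijk}T_{ijl},\\
E_{ij}V_{ijklm}=-T_{ijm}U_{ijkl}-T_{ijl}U_{ijkm}-T_{ijk}U_{ijlm}.
\end{gathered}
\end{equation}

Let $f=\operatorname{tr}E^3$, $N=|T|^2$ and $L=\sum\lambda_iT_{ijk}^2$. The $\lambda_i$ are the roots of $\lambda^3-3\lambda-f/3$, so $\operatorname{tr}E^4=18$ and $|f|\leq6$. If $f=-6\e$ with $\e=\pm1$, the eigenvalues are $(\e,\e,-2\e)$. If $|f|<6$, they are distinct and $|\lambda_i|<2$. The derivatives of $f$ are
\begin{equation}\label{df}
f_{;l}=3\sum_i\lambda_i^2T_{iil},\qquad
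f_{;ll}=3\sum_i\lambda_i^2U_{iill}+6\sum_{i,j}\lambda_iT_{ijl}^2 .
\end{equation}

\st{Proposition 1.1}{An admissible metric satisfies
$$(1)\ \ N=-18\kappa-3f,\qquad (2)\ \ \Delta f=54+9\kappa f+6L,$$
$$(3)\ \ |U|^2=-9\kappa N-24L-81-\tfrac{27}2\kappa f.$$}

\pf A trace of \eqref{comm} gives $\Delta E=3M-6g$. Then (1) follows from \eqref{con}, and (2) from \eqref{df}.

For (3), note that $\langle T,\nabla M\rangle=\kappa N+2L$. Summing over $l$, we write
$$\Delta T_{ijk}=(V_{ijkll}-V_{ijlkl})+(V_{ijlkl}-V_{ijllk})+(\Delta E)_{ij;k}$$
and take the inner product with $T$. By \eqref{comm}, the first bracket contributes $2(\kappa N+2L)$. By \eqref{ricci} and \eqref{con}, the second bracket equals $(4\kappa+\lambda_i+\lambda_j+3\lambda_k)T_{ijk}$, and contributes $4\kappa N+5L$. The last term contributes $3(\kappa N+2L)$. Thus
$$\tfrac12\Delta N=|U|^2+9\kappa N+15L.$$
Since $\Delta N=-3\Delta f$ by (1), we obtain (3). \qed

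\st{Theorem 1}{Let $q$ be a point of an admissible metric with $|f(q)|<6$. Then $q$ is not a local maximum of $f$. If $q$ is a local minimum of $f$, then $\kappa>-1$.}

\pf Suppose that $df=0$ at $q$. Then $\sum_i\lambda_i^nT_{iil}=0$ for $n=0,1,2$, so $T_{iil}=0$ for all $i,l$. Hence $N=6T_{123}^2$ and $L=0$, and
$$f_{;ll}=3\sum_i\lambda_i^2U_{iill}-N\lambda_l,\qquad \sum_l\lambda_lU_{llii}=-N/3 .$$
By \eqref{comm} we have $U_{iill}=U_{llii}+M_{ii}-M_{ll}$. Therefore
$$\sum_{i,l}\lambda_i^2\lambda_lU_{iill}=-2N-6(f+6\kappa)=0,$$
and so $\sum\lambda_lf_{;ll}=-6N$. Put $p=f/6$. Proposition 1.1 gives $N=-18(\kappa+p)$ and $\Delta f=54(1+\kappa p)$, whence
$$\sum_l(2-\lambda_l)f_{;ll}=108(1-\kappa)(1-p),\qquad
\sum_l(2+\lambda_l)f_{;ll}=108(1+\kappa)(1+p).$$
As $N\geq0$, we have $\kappa\leq-p<1$. So the first sum is positive, and some $f_{;ll}$ is positive. This excludes a local maximum. At a local minimum all $f_{;ll}\geq0$, so the second sum is positive too, and $\kappa>-1$. \qed

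\section{Uniform convergence of formal solutions}

\subsection{The system in conformal coordinates}

Around any point, an admissible metric has the form $g=u^4|dx|^2$. After a M\"obius transformation, the point is $x=0$, and $u(0)=1$, $du(0)=0$. In this section $\Delta$ is the Euclidean Laplacian. We have
$$s=-8u^{-5}\Delta u,\qquad E=-2u^{-1}\Xi,\qquad \Xi:=(D^2u-3u^{-1}du\otimes du)_0 .$$
So admissibility is the system (1) of the Introduction.

Let $\mathcal S$ be the set of formal power series solutions of (1) with $u(0)=1$ and $du(0)=0$. We give it the topology of convergence of each coefficient. The homogeneous part of degree $m$ of a series $\phi$ is denoted by $\phi_m$.

\st{Theorem 2}{There are $\rho_0,C_0>0$, depending only on $\kappa$, such that
$$|u_m(x)|\leq C_0(|x|/\rho_0)^m\qquad\text{for all }u\in\mathcal S\text{ and all }m.$$
Hence $\mathcal S$ is compact, and each element of $\mathcal S$ is the Taylor series of an admissible metric near $0$.}

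Put $W=(u,u^{-1},du)$ and $Y=(W,\Xi)$, so that $|Y(0)|<2$. By the first equation of (1), $D^2u$ is a polynomial in $Y$, and so is $dW$. The same equation eliminates all derivatives of order three or more from
$$\Delta\Xi=\big(D^2\Delta u-3\Delta(u^{-1}du\otimes du)\big)_0 .$$
Finally, $|\Xi|^2=\frac32u^{10}$. Thus there are polynomial maps $P_i$, depending only on $\kappa$, such that
\begin{equation}\label{sys}
dW=P_1(Y),\qquad \Delta\Xi=P_2(Y),\qquad \Delta|\Xi|^2=P_3(Y).
\end{equation}
We shall use only these three relations.

\subsection{Majorants adapted to spherical harmonics}

We write $\phi_m=\sum_j\phi_{m,j}$, where $\phi_{m,j}$ is $|x|^{2j}$ times a harmonic polynomial of degree $m-2j$. Let $|\cdot|_2$ be the $L^2$-norm on the unit sphere with total measure $1$, and put
$$[\phi_m]^2=\sum_j(1+j)^2|\phi_{m,j}|_2^2 .$$
A spherical harmonic $h$ of degree $\ell$ satisfies $\sup|h|\leq\sqrt{2\ell+1}\,|h|_2$. Hence
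\begin{equation}\label{sup}
\sup_{|x|=1}|\phi_m|\leq c(1+m)^{1/2}[\phi_m].
\end{equation}
Here and below, $c$ denotes absolute constants. For $0<\rho\leq1$ and an integer $K\geq1$ we define
\begin{align*}
\|\phi\|^2&=\sum_{m-j\leq K}(1+m)^{9/2}(1+j)^2\rho^{2m}|\phi_{m,j}|_2^2,\\
\|\phi\|_*^2&=\sum_{m-j\leq K,\ j\geq1}(1+m)^{13/2}(1+j)^4\rho^{2m}|\phi_{m,j}|_2^2 .
\end{align*}
These sums are finite because $j\leq m/2$, so they make sense for formal series.

\st{Proposition 2.1}{We have $\|\phi\psi\|\leq c\|\phi\|\,\|\psi\|$ and $\|\phi\|_*\leq c\rho^2\|\Delta\phi\|$.}

\pf Let $Q$ be homogeneous of degree $n$. We claim that $Q\phi_{m,j}$ has only components $(m+n,j')$ with $j\leq j'\leq j+n$. Indeed, it is divisible by $|x|^{2j}$, and it is orthogonal to the harmonics of degree less than $m-2j-n$.

In particular $m+n-j'\geq m-j$. So the components omitted from $\|\cdot\|$ form an ideal, and we may discard them from $\phi$ and $\psi$.

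Next, we split $\phi_m$ into the blocks $r(n+1)\leq j<(r+1)(n+1)$, $r=0,1,\dots$. Multiplication by $Q$ sends block $r$ into blocks $r$ and $r+1$. On these,
$$1+j'\leq(r+2)(n+1)\leq2(n+1)(1+j)$$
for every $j$ in block $r$. Each $j'$ receives contributions from at most two blocks. With \eqref{sup}, this gives
$$[\psi_n\phi_m]\leq c(1+n)^{3/2}[\psi_n][\phi_m].$$
We apply this with $n\leq m$, and with the factors exchanged if $n>m$. The first inequality then follows from Young's inequality $\ell^2*\ell^1\subset\ell^2$, because
$$\sum_n(1+n)^{3/2}\rho^n[\psi_n]\leq\Big(\sum_n(1+n)^{-3/2}\Big)^{1/2}\|\psi\|.$$

The second inequality follows from
$$|(\Delta\phi)_{m-2,j-1}|_2=2j(2m-2j+1)|\phi_{m,j}|_2\quad\text{and}\quad 2m-2j\geq m.$$
\qed

The norm $\|\cdot\|_*$ does not see the harmonic components $\phi_{m,0}$. These are the free data of the Laplace equation, and the constraint recovers them.

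\st{Proposition 2.2}{Every vector-valued formal series $\Xi$ satisfies
$$\|\Xi-\Xi(0)\|^2\leq c\big(\|\,|\Xi|^2\|_*+\|\Xi\|_*\|\Xi\|+\|\Xi\|_*^2\big).$$}

\pf The components with $j\geq1$ contribute at most $\|\Xi\|_*^2$. Let $1\leq k\leq K$, and let $\theta_k$ be the spherical mean of $(|\Xi|^2)_{2k}$. Then $(|\Xi|^2)_{2k,k}=\theta_k|x|^{2k}$. Expanding the square, we get
\begin{equation}\label{mean}
|\Xi_{k,0}|_2^2\leq|\Xi_k|_2^2\leq|\theta_k|+2\sum_{i=1}^k\big|\langle\Xi_{k+i},\Xi_{k-i}\rangle_{L^2}\big| .
\end{equation}
We multiply by $(1+k)^{9/2}\rho^{2k}$ and sum over $k$.

In $\|\,|\Xi|^2\|_*$, the number $\rho^{2k}|\theta_k|$ has weight at least $(1+k)^{21/4}$. Since $\sum(1+k)^{-3/2}<\infty$, the terms $\theta_k$ contribute at most $c\|\,|\Xi|^2\|_*$.

In the last sum of \eqref{mean}, $\Xi_{k+i,j}$ pairs only with $\Xi_{k-i,j-i}$. Thus $j\geq i\geq1$, and both components occur in the truncated sums. Let $z_m^2$ and $a_m^2$ be the parts of degree $m$ of $\|\Xi\|_*^2$ and $\|\Xi\|^2$. Then the contribution of these terms is at most
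$$2\sum_{k,i}\gamma_{ki}\,z_{k+i}\,a_{k-i},\qquad
\gamma_{ki}=\frac{(1+k)^{5/4}}{(1+i)^2(1+k-i)^{9/4}} .$$
For $i\leq k/2$ we have $\gamma_{ki}\leq c(1+k)^{-1}(1+i)^{-2}$. For $i>k/2$ we have $\gamma_{ki}\leq c(1+k)^{-3/4}(1+k-i)^{-9/4}$. Hence $\sum\gamma_{ki}^2\leq c$. By the Cauchy--Schwarz inequality, the contribution is at most $c\|\Xi\|_*\|\Xi\|$. \qed

\noindent{\sc Proof of Theorem 2}.\ \ The operator $\sum x_i\partial_i$ multiplies $W_{m,j}$ by $m$, and $\|x_i\|\leq c\rho$. Thus
$$\|W-W(0)\|\leq c\rho\|P_1(Y)\|.$$
We combine this with \eqref{sys} and Propositions 2.1 and 2.2. This yields a polynomial $\Pi$ with positive coefficients, depending only on $\kappa$, such that
$$\|Y\|\leq2+\rho\,\Pi(\|Y\|)\qquad(0<\rho\leq1).$$

Choose $\rho_0\leq1$ with $\rho_0\Pi(3)<1$. For fixed $K$, the quantity $\|Y\|$ is continuous in $\rho$ and tends to $|Y(0)|<2$ as $\rho\to0$. It cannot equal $3$ for $\rho\leq\rho_0$. Hence $\|Y\|<3$ at $\rho=\rho_0$, for every $K$. Letting $K\to\infty$ and using \eqref{sup}, we obtain the stated bound, for $Y$ as well as for $u$.

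The set $\mathcal S$ is closed, so it is compact. By Markov's inequality for polynomials, the series converges with all its derivatives on $|x|<\rho_0$. Its sum satisfies (1). \qed

\section{Constraints at a double eigenvalue}

\subsection{The first two derivatives of $E$}

Let $q$ be a point of an admissible metric with $f(q)=-6\e$, where $\e=\pm1$. Near $q$, the simple eigenvalue $\lambda_3$ has a smooth unit eigenvector $e_3$. The indices $a,b,c,d,e$ refer to an orthonormal frame $e_1,e_2$ of $e_3^\perp$, and repeated ones are summed. We put $dz=e_1^*+ie_2^*$.

A trace-free symmetric $m$-tensor on $e_3^\perp$ has the form $\Re(\xi\,dz^m)$ with $\xi\in\mathbb C$. We use two elementary rules.

(i) The contraction of $\Re(\xi\,dz^m)$ with $\Re(\eta\,dz^{m+j})$ over $m$ indices is $2^{m-1}\Re(\bar\xi\eta\,dz^j)$.

(ii) The trace-free part of the symmetrised product of $\Re(\xi\,dz^m)$ and $\Re(\eta\,dz)$ is $\frac12\Re(\xi\eta\,dz^{m+1})$.

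\medskip
Near $q$, we denote the trace-free parts of $E_{ab}$, $T_{ab3}$ and $T_{abc}$ by $\Re(\Phi\,dz^2)$, $\Re(A\,dz^2)$ and $\Re(B\,dz^3)$. We put
$$\alpha=|A|^2,\qquad\beta=|B|^2,\qquad Z=\{\Phi=0\}=\{f=-6\e\}.$$
The first equation of \eqref{con} reads
\begin{equation}\label{t33}
\tfrac32\lambda_3T_{33k}=-\Re(\Phi\,dz^2)_{ab}\,T_{abk}.
\end{equation}
So, on $Z$, we have $T_{33k}=0$, and $T_{ab3}$ and $T_{abc}$ are trace-free. With Proposition 1.1-(1), it follows that
\begin{equation}\label{N}
N=4\beta+6\alpha=18(\e-\kappa),\qquad L=4\e\beta\qquad\text{on }Z.
\end{equation}

\st{Proposition 3.1}{At a point of $Z$, put
$$\mu=\tfrac23\e(\alpha+\beta),\qquad\nu=\tfrac23\e\alpha,\qquad r=\tfrac23\e\Re(\bar AB\,dz).$$
Then there are $C,D\in\mathbb C$ such that
\begin{gather*}
U_{33ab}=\mu\delta_{ab},\qquad U_{33a3}=U_{333a}=r_a,\qquad U_{3333}=\nu,\qquad U_{ab33}=-\tfrac12\nu\delta_{ab},\\
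U_{abc3}=U_{ab3c}=\Re(C\,dz^3)_{abc}-\tfrac14(\delta_{ab}r_c+\delta_{ac}r_b+\delta_{bc}r_a),\\
U_{abcd}=\Re(D\,dz^4)_{abcd}-\tfrac14\mu(\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}).
\end{gather*}
Moreover,
\begin{equation}\label{grad}
\Re(\bar BC)=0,\qquad 4\bar BD+6\bar AC=\e A^2\bar B .
\end{equation}}

\pf By \eqref{con} we have $U_{33kl}=(\e/3)\sum T_{ijk}T_{ijl}$, which gives the first three formulas. By \eqref{comm}, the difference $U_{ab33}-U_{33ab}$ is a multiple of $\delta_{ab}$. Also by \eqref{comm}, the tensors $U_{abc3}=U_{ab3c}$ and $U_{abcd}$ are totally symmetric in the indices $a,b,c,d$. The traces are given by $U_{aakl}=-U_{33kl}$, and the remaining formulas follow.

Since $f$ is extremal on $Z$, we have $dN=-3df=0$ there. By rule (i),
$$\tfrac12N_{;3}=4\Re(\bar BC),\qquad
\tfrac12N_{;c}=\Re\big((4\bar BD+6\bar AC-\e A^2\bar B)\,dz\big)_c .$$
This proves \eqref{grad}. \qed

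\subsection{Two scalar constraints}

The next equations come from the second derivatives of Proposition 1.1-(1). We take those two components in which $V$ can be eliminated.

\st{Proposition 3.2}{At every point of $Z$,
\begin{align}
4|C|^2+4\e\Re(\bar A^2D)&=\tfrac{28}9\beta^2+7\alpha\beta+\tfrac{38}9\alpha^2-\e(12\beta+45\alpha),\label{E1}\\
16|C|^2+8|D|^2&=\tfrac{14}3\beta^2+\tfrac{128}9\alpha\beta+\tfrac{122}9\alpha^2-\e(150\beta+81\alpha).\label{E2}
\end{align}}

\pf By Proposition 3.1, we have $|r|^2=\frac49\alpha\beta$ and
\begin{align*}
\sum U_{ijk3}^2&=4|C|^2+\tfrac{15}4|r|^2+\tfrac52\nu^2=4|C|^2+\tfrac53\alpha\beta+\tfrac{10}9\alpha^2,\\
|U|^2&=8|D|^2+16|C|^2+7|r|^2+\tfrac{15}2\mu^2+\tfrac52\nu^2 .
\end{align*}
By Proposition 1.1-(3) and \eqref{N}, also $|U|^2=\frac12N^2-\frac{27}2\e N-96\e\beta$. Comparing the two expressions gives \eqref{E2}.

For \eqref{E1}, we use $N_{;33}=-3f_{;33}$. By \eqref{df} we have $f_{;33}=18\e\alpha$, so
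\begin{equation}\label{N33}
\sum U_{ijk3}^2+T_{abc}V_{abc33}+3T_{ab3}V_{ab333}+27\e\alpha=0 .
\end{equation}
Let $\equiv$ denote equality up to terms containing a Kronecker delta in two of the indices $a,b,c$. From \eqref{ricci} and the derivative of \eqref{comm},
\begin{gather*}
V_{abc33}\equiv V_{ab3c3}\equiv V_{ab33c}+(\kappa-\e)T_{abc},\\
V_{ab33k}\equiv V_{33abk}+(\kappa+2\e)T_{abk}\qquad(k=1,2,3).
\end{gather*}
Therefore
\begin{align*}
T_{abc}V_{abc33}&=T_{abc}V_{33abc}+4\beta(2\kappa+\e),\\
3T_{ab3}V_{ab333}&=3T_{ab3}V_{33ab3}+6\alpha(\kappa+2\e).
\end{align*}

The last equation of \eqref{con} determines $V_{33klm}$, because $E_{ij}V_{ijklm}=-3\e V_{33klm}$. We insert Proposition 3.1, and use $T_{abc}T_{ab3}=3\e r_c$. This gives
\begin{align*}
T_{cde}V_{33cde}&=\e\,T_{cde}\big(T_{abe}U_{abcd}+2T_{a3e}U_{a3cd}\big)\\
&=\e\big(-2\mu\beta-3\e|r|^2\big)=-\tfrac43\beta^2-\tfrac83\alpha\beta,\\
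3T_{cd3}V_{33cd3}&=\e\,T_{cd3}\big(T_{ab3}U_{abcd}+2T_{abd}U_{abc3}+4T_{a3d}U_{a3c3}\big)\\
&=\e\big(4\Re(\bar A^2D)-\mu\alpha-3\e|r|^2-4\nu\alpha\big)\\
&=4\e\Re(\bar A^2D)-2\alpha\beta-\tfrac{10}3\alpha^2 .
\end{align*}
We substitute all this into \eqref{N33}, together with $\kappa=\e-(2\beta+3\alpha)/9$. The result is \eqref{E1}. \qed

We now introduce the polynomials
\begin{align*}
F&=\tfrac{28}9\beta^2+7\alpha\beta+\tfrac{29}9\alpha^2-\e(12\beta+45\alpha),\\
G&=\tfrac{14}9\beta^2+\tfrac{65}9\alpha\beta+\tfrac{59}6\alpha^2-\e(138\beta+36\alpha),
\end{align*}
and the function $J=\bar A^3B^2$. The latter is unchanged by rotations of $e_1,e_2$.

\st{Corollary 3.3}{On the part of $Z$ where $B\neq0$, there is a real function $\tau$ such that
\begin{gather}
C=i\tau B,\qquad D=\tfrac14\e A^2-\tfrac32i\tau\bar AB/\bar B,\label{CD}\\
3N\tau^2=G,\qquad 6\e\tau\Im J=\beta(F-4\tau^2\beta).\label{FG}
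\end{gather}}

\pf The formulas \eqref{CD} solve \eqref{grad}. They give
$$4\e\Re(\bar A^2D)=\alpha^2+\frac{6\e\tau\Im J}{\beta},\qquad
8|D|^2=\tfrac12\alpha^2+18\tau^2\alpha+\frac{6\e\tau\Im J}{\beta}.$$
The second equation of \eqref{FG} is now \eqref{E1}. The first is the difference of \eqref{E2} and \eqref{E1}. \qed

\section{Evolution of the constraints and the classification}

We keep the notation of \S3. Consider a curve near $q$ with velocity $X$, and put $\zeta=dz(X)$ and $\xi=\langle X,e_3\rangle$. We take $e_1,e_2$ to be parallel along the curve for the induced connection of $e_3^\perp$. A prime denotes the derivative along the curve.

\st{Proposition 4.1}{Along the curve, $\Phi'=B\zeta+A\xi$ up to a term that is linear in $\Phi$ with smooth coefficients. At a point of $Z$,
$$A'=C\zeta-\tfrac12\e\bar AB\bar\zeta,\qquad B'=(D+\tfrac12\e A^2)\zeta+C\xi .$$}

\pf Write $\nabla_Xe_3=n_ae_a$, so that $\nabla_Xe_a=-n_ae_3$. Since $E(e_a,e_3)=0$ everywhere, we have $E(e_a,e_b)'=T(e_a,e_b,X)$. Together with \eqref{t33}, this proves the first statement.

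Differentiating $E(e_a,e_3)=0$ at a point of $Z$ gives $n=-\frac13\e\Re(A\zeta\,dz)$. At such a point,
\begin{align*}
(T_{ab3})'&=U(e_a,e_b,e_3,X)+T_{abc}n_c,\\
(T_{abc})'&=U(e_a,e_b,e_c,X)-n_aT_{bc3}-n_bT_{ac3}-n_cT_{ab3}.
\end{align*}
We take trace-free parts, using Proposition 3.1 and rules (i), (ii). The first line gives $C\zeta-\frac16\e\bar AB\bar\zeta-\frac13\e\bar AB\bar\zeta$, and the second gives $D\zeta+C\xi+\frac12\e A^2\zeta$. \qed

In particular, if $f=-6\e$ on an open set, then $A=B=0$ there, and so $\nabla E=0$.

\st{Proposition 4.2}{Suppose that $B(q)=0$, $N(q)>0$ and $(\e,N(q))\neq(1,1215/28)$. Then $q$ is a limit of points of $Z$ at which $B\neq0$.}

\pf At $q$ we have $A\neq0$, so $C=0$ by \eqref{grad}. Put $\hat D=D+\frac12\e A^2$. If $\hat D=0$, then \eqref{E1} gives $\frac{56}9\alpha=45\e$. This means $\e=1$ and $N=6\alpha=1215/28$, which is excluded. Thus $\hat D\neq0$.

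By Proposition 4.1, the equation $\Re(\bar A\Phi)=0$ defines a smooth surface $\Sigma$ through $q$, tangent there to $e_3^\perp$. Along a curve in $\Sigma$ through $q$, we have at $q$
$$\Phi=\Phi'=0,\qquad\Phi''=\hat D\zeta^2+A\xi'.$$
So the function $\Im(\bar A\Phi)$ on $\Sigma$ has a critical point at $q$, with Hessian $\Im(\bar A\hat D\zeta^2)$. This form is non-degenerate and indefinite. By the Morse lemma, $Z$ consists of two regular curves crossing at $q$. Along each of them $B'=\hat D\zeta\neq0$ at $q$. \qedWhere $B\neq0$, the set $Z$ is a regular curve, tangent to the vector with $\zeta=-A\bar B$ and $\xi=\beta$. We parametrise it by this vector. By Proposition 4.1 and \eqref{CD}, we obtain the evolution system
$$A'=-i\tau\beta A+\tfrac12\e\bar A^2B^2,\qquad
B'=i\tau(\beta+\tfrac32\alpha)B-\tfrac34\e A^3\bar B .$$
In terms of the invariants, it reads
\begin{equation}\label{evo}
\alpha'=\e\Re J,\qquad J'=i\tau(5\beta+3\alpha)J+\tfrac32\e\alpha^2\beta(\beta-\alpha).
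\end{equation}
The constraints \eqref{FG} must hold along the whole evolution. This is almost never possible.

\st{Theorem 3}{Suppose that an admissible metric has a point $q$ with $f(q)=-6\e$ and $N=N(q)>0$.

(1) If $\e=-1$, then $N=1836/35$.

(2) If $\e=1$, then $N\neq36$ and $N<88$.}

\pf We examine the three cases
$$\text{(A)}\ \ \e=-1,\qquad\text{(B)}\ \ \e=1,\ N\geq88,\qquad\text{(C)}\ \ \e=1,\ N=36 .$$
By \eqref{N}, the function $N$ is constant on $Z$. By Proposition 4.2, we may therefore assume that $B(q)\neq0$. We put $\beta=(N-6\alpha)/4$, and regard $\beta$, $F$ and $G$ as polynomials in $\alpha$.

\medskip
In case (C) we have $0\leq\alpha\leq6$ and
$$G=\tfrac52\alpha^2+194\alpha-1116\leq138,\qquad F=-\tfrac5{18}\alpha^2-48\alpha+144 .$$
Since $G=108\tau^2\geq0$, we get $\alpha>5$, and hence $F<-100$. On the other hand, $|J|=\alpha^{3/2}\beta$. So \eqref{FG} gives
$$(F-4\tau^2\beta)^2\leq36\tau^2\alpha^3\leq36\cdot\tfrac{138}{108}\cdot216=9936 .$$
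This is a contradiction, so (C) does not occur.

\medskip
In cases (A) and (B) we have
\begin{equation}\label{pos}
F>4\alpha\beta\quad\text{for }0\leq\alpha\leq N/6,\qquad G>0\quad\text{at }\alpha=N/6 .
\end{equation}
This is obvious in case (A). In case (B), the second inequality holds because $N/6>14$. The first follows from
$$12\beta+45\alpha\leq\frac{(12\beta+45\alpha)(4\beta+6\alpha)}{88}
=\tfrac6{11}\beta^2+\tfrac{63}{22}\alpha\beta+\tfrac{135}{44}\alpha^2 .$$

We first show that $\Re J=0$ on $Z$ near $q$. Otherwise $\alpha$ is a parameter on some arc of $Z$, and \eqref{evo} gives
$$\frac{d\Im J}{d\alpha}=\e\tau(5\beta+3\alpha).$$
Consider the polynomials $\sigma=G/(3N)$ and $H=\beta(F-4\sigma\beta)$. On the arc, $\sigma=\tau^2$ and $H=6\e\tau\Im J$ by \eqref{FG}. Hence
$$\sigma\frac{dH}{d\alpha}-\frac12H\frac{d\sigma}{d\alpha}=6\sigma^2(5\beta+3\alpha).$$
Both sides are polynomials in $\alpha$, so this identity holds for all $\alpha$. At $\alpha=N/6$ we have $\beta=H=0$ and $dH/d\alpha=-\frac32F$, and the identity becomes
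$$\sigma(F+12\alpha\sigma)=0 .$$
This contradicts \eqref{pos}.

We next show that $\alpha(q)=0$. Suppose not. Since $\Re J$ vanishes along $Z$, the real part of the second equation of \eqref{evo} gives
$$\tau(5\beta+3\alpha)\Im J=\tfrac32\e\alpha^2\beta(\beta-\alpha),\qquad\text{where }(\Im J)^2=\alpha^3\beta^2 .$$
Hence
$$\tau^2=\frac{9\alpha(\beta-\alpha)^2}{4(5\beta+3\alpha)^2}\leq\frac\alpha4 .$$
Then, by \eqref{FG},
$$F=4\tau^2\beta+\frac{9\alpha^2(\beta-\alpha)}{5\beta+3\alpha}\leq\alpha\beta+3\alpha\beta ,$$
which again contradicts \eqref{pos}.

Thus $\alpha=J=0$ and $N=4\beta$ at $q$. The equations \eqref{FG} become $G=12\tau^2\beta=3F$, that is, $\frac{70}9\beta=-102\e$. So (B) does not occur, and in case (A) we have $N=4\beta=1836/35$. \qed

The exceptional value in Theorem 3-(1) will be removed by using both extreme values of $f$.

\medskip
\noindent{\sc Proof of Main Theorem 1}.\ \ Since $|E|^2=|\Ric|^2-s^2/3$ is constant, either $E=0$ and $g$ has constant curvature, or a multiple of $g$ is admissible for some $\kappa$. In the second case the set $\mathcal S$ for this $\kappa$ is non-empty.

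The value $f(0)$ is a continuous function on $\mathcal S$. By Theorem 2, it attains a maximum $f_+$ and a minimum $f_-$. Every point of every admissible metric defines an element of $\mathcal S$, so $f_-\leq f\leq f_+$ for all admissible metrics. By Theorem 2 again, each of $f_+$ and $f_-$ is the value of $f$ at a local extremum of an admissible metric.

Suppose that $f_+>-6$ and $f_-<6$. By Theorem 1 we have $f_+=6$. At a point where this value is attained, $\e=-1$ and
$$N=N_1:=-18(1+\kappa).$$
Hence $\kappa\leq-1$, and Theorem 1 now gives $f_-=-6$. At a point where this value is attained, $\e=1$ and
$$N=18(1-\kappa)=N_1+36 .$$
If $N_1=0$, this contradicts Theorem 3-(2). If $N_1>0$, then $N_1=1836/35$ by Theorem 3-(1). But then $N_1+36=3096/35>88$, which also contradicts Theorem 3-(2).

Therefore $f_+=-6$ or $f_-=6$. Thus $f\equiv-6\e$ for $g$, with $\e=1$ or $\e=-1$. By the remark after Proposition 4.1, we have $\nabla E=0$. Then $e_3$ is parallel, and $\kappa=\e$ by \eqref{N}. So $g$ is locally the product of a line and a surface of Gauss curvature $\kappa+2\e=s/2$. \qed

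\noindent{\sc Remark}.\ \ For an admissible metric, $|\Ric|^2/s^2=\frac13+\frac1{6\kappa^2}$ when $s\neq0$. So the range left open in \cite{cis1} is exactly $\kappa\leq-1$, the range in which Theorem 3 is needed. Its end point $\kappa=-1$ is realised by $H^2\times R$.

\end{document}
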